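\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Stirred Langevin dynamics]{The Mixing Time of Stirred Langevin Dynamics at Every Temperature and in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
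Christie, Feng, Iyer and Novikov proposed to sample from a density proportional to $e^{-U/\kappa}$ on $\T^d$ by adding randomly shifted shears of amplitude $A$ to the Langevin equation. They asked how the mixing rate of these shears depends on $\kappa$ and $d$. We answer this for every $C^3$ potential, up to factors that are polynomial in $d$ and in the derivatives of $U/\kappa$. The mixing rate is the Poincar\'e constant $\lambda$ of the target, and the mixing time of the diffusion is $(\lambda^{-1}+\ln(A/\kappa))/A$ for all $A\geq\kappa$. Both statements come with matching lower bounds.

In particular, an energy barrier of depth $H$ is removed when $A$ reaches $e^{H/\kappa}$. This rules out the predicted polynomial amplitude, and is optimal among all drifts that preserve the target. The proofs rest on a comparison between two particles carried by the same random flow and two independent Langevin particles. It also gives a spectral gap for the $n$-point motion that is uniform in $n$ and in the diffusivity.
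\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

Let $U$ be a potential on $\T^d=\R^d/\Z^d$, with $d\geq2$, and let $\kappa>0$. A standard way to sample from the Gibbs measure
\[
 \mu(dx)=\frac{p(x)}{Z}\,dx\,,\qquad p=e^{-U/\kappa}\,,
\]
is to run the overdamped Langevin equation. Its relaxation time is $1/(\kappa\lambda)$, where $\lambda$ is the largest constant for which
\[
 \lambda\Var_\mu(f)\leq\int_{\T^d}|\nabla f|^2\,d\mu\qquad\text{for all }f\in H^1\,.
\]
We call $\lambda$ the Poincar\'e constant. It is exponentially small in $1/\kappa$ when $U$ has several wells.

Christie, Feng, Iyer and Novikov~\cite{CFIN} proposed to overcome this by stirring. They consider
\begin{equation}\label{e:SDE}
 dX_t=Av_{At}(X_t)\,dt-\nabla U(X_t)\,dt+\sqrt{2\kappa}\,dB_t\,,
\end{equation}
where the flow $\Phi_t$ of $v$ preserves $\mu$ and is \emph{exponentially mixing}. This means that for all $t\geq0$ and all $\mu$-mean-zero $f,g\in H^1$,
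\begin{equation}\label{e:mix}
 \bigl|\ip{f\circ\Phi_t^{-1},g}_{L^2(\mu)}\bigr|\leq De^{-\gamma t}\,\|\nabla f\|_{L^2(\mu)}\|\nabla g\|_{L^2(\mu)}\,.
\end{equation}
Their bound on the mixing time is $1/(\gamma^2A)$, up to polynomial and logarithmic factors. The value of the method therefore depends on the size of $\gamma$.

The drift constructed in~\cite{CFIN} is explicit, and uses only the value of $\nabla U$ at the current point. For a periodic function $\varphi$ and indices $i\neq j$, put $W=-U/\kappa$ and
\begin{equation}\label{e:u}
 u^{ij}_\varphi(x)=\varphi'(x_i)\,e_j+\varphi(x_i)\bigl(\partial_iW(x)\,e_j-\partial_jW(x)\,e_i\bigr)\,.
\end{equation}
Since $p\,u^{ij}_\varphi$ is a skew gradient of $p\,\varphi(x_i)$, this field preserves $\mu$. Let $F$ be the periodic function with sawtooth derivative that is determined by
\begin{equation}\label{e:F}
 F(s)=2s^2\quad\text{for }|s|\leq\tfrac14\,,\qquad F(s+\tfrac12)=\tfrac14-F(s)\,,
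\end{equation}
and let $F_\alpha=F(\cdot-\alpha)$. The \emph{randomly shifted modified shears} are
\begin{equation}\label{e:v}
 v_t=\beta_n\,u^{i_nj_n}_{F_{\alpha_n}}\qquad\text{for }t\in[n,n+1)\,.
\end{equation}
Here $\alpha_n,\beta_n$ are uniform on $[0,1]$, the ordered pair $i_n\neq j_n$ is uniform, and all of these are independent.

It is shown in~\cite{CFIN} that~\eqref{e:v} is almost surely exponentially mixing, provided, when $d\geq3$, that $U$ is a sum of functions of one variable in some ball. The proof gives no bounds on $D$ and $\gamma$, and finding their asymptotics is the main open question of that paper. A discrete time model suggested $D=\sqrt d\,e^{O(1/\kappa)}$ and $\gamma$ of order one. A drift of polynomial size would then remove metastability.

We answer this question for all potentials, temperatures and dimensions at once. Throughout, $U\in C^3(\T^d)$, the drift $v$ is given by~\eqref{e:v}, and
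\[
 M=d+\frac1\kappa\max_{1\leq|a|\leq3}\|\partial^aU\|_{L^\infty}\,.
\]
The letter $C$ denotes absolute constants, which do not depend on $U$, $\kappa$, $d$ or $A$.

\begin{theorem}\label{t:rate}
There is an absolute constant $C$ for which the following hold.
\begin{enumerate}
\item Almost surely~\eqref{e:mix} holds with $\gamma=M^{-C}\lambda$ and a random constant $D$ that satisfies $(\E D^2)^{1/2}\leq3/\lambda$.
\item With probability at least $1/2$, every pair $D,\gamma>0$ for which~\eqref{e:mix} holds satisfies $D\geq1/\lambda$ and $\gamma\leq M^C\lambda\ln(2\lambda D)$.
\end{enumerate}
\end{theorem}

Given a realization of $v$, let $\rho_t(x,\cdot)$ be the density with respect to $\mu$ of the solution of~\eqref{e:SDE} with $X_0=x$. The mixing time is the random variable
\[
 \tmix=\inf\Bigl\{t>0:\sup_{x\in\T^d}\|\rho_t(x,\cdot)-1\|_{L^1(\mu)}\leq\tfrac12\Bigr\}\,.
\]
A bound of the form $1/(\gamma^2A)$ would give $\lambda^{-2}/A$ here. The true dependence on $1/\lambda$ is linear, and the logarithm of $A$ enters additively.

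\begin{theorem}\label{t:time}
There is an absolute constant $C$ such that for all $A\geq\kappa$,
\[
 \frac{M^{-C}}{A}\Bigl(\frac1\lambda+\ln\frac A\kappa\Bigr)\leq\E\,\tmix\leq\frac{M^{C}}{A}\Bigl(\frac1\lambda+\ln\frac A\kappa\Bigr)\,.
\]
The lower bound also holds for $\tmix$ itself with probability at least $1/2$.
\end{theorem}

\begin{remark}
We start the dynamics at time $0$, and by stationarity any fixed integer time would do. The definitions in~\cite{CFIN} take a supremum over starting times. This is not possible for~\eqref{e:v}, because the sequence $\beta_n$ has arbitrarily long runs of arbitrarily small values.
\end{remark}

To read these results at low temperature, let $\ell(x,y)$ be the infimum, over paths from $x$ to $y$, of the maximum of $U$ along the path. The \emph{critical depth} of $U$ is
\[
 H=\max_{x,y}\bigl(\ell(x,y)-U(x)-U(y)\bigr)+\min U\,.
\]
For smooth $U$, Holley, Kusuoka and Stroock~\cite{HKS} proved that there is a constant $m=m(U,d)$ with $\kappa^me^{-H/\kappa}\leq\lambda\leq\kappa^{-m}e^{-H/\kappa}$ for all small $\kappa$. This gives the following.

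\begin{corollary}\label{c:low}
Fix a smooth potential $U$, and let $\kappa\to0$. Up to powers of $\kappa$, the constants in Theorem~\ref{t:rate} are $D=e^{H/\kappa}$ and $\gamma=e^{-H/\kappa}$, and
\[
 \E\,\tmix=\frac{e^{H/\kappa}+\ln(A/\kappa)}{A}\qquad\text{for all }A\geq\kappa\,.
\]
In particular, $\E\,\tmix$ is polynomial in $1/\kappa$ if and only if $A\geq\kappa^{O(1)}e^{H/\kappa}$.
\end{corollary}

Thus the prediction in~\cite{CFIN} is correct for $D$, but fails for $\gamma$ whenever $H>0$. No other choice of drift avoids the exponential amplitude. This follows from a conductance argument of the kind used for lifted Markov chains in~\cite{CLP}.

\begin{proposition}\label{p:any}
Fix $U$ with $H>0$. Replace $Av_{At}$ in~\eqref{e:SDE} by any $\mu$-preserving Lipschitz drift whose speed is at most $V$. For all small $\kappa$,
\[
 \tmix\geq c(U,d)\,\frac{\kappa^{2d+1}e^{H/\kappa}}{1+V}\,.
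\]
\end{proposition}

So for $1\leq A\leq\exp(e^{H/\kappa})$ the shears are, up to powers of $\kappa$, as good as any drift of the same size. They achieve this with no information about the location of the wells or saddles.

The upper bounds come from a spectral estimate for particles that share the same drift. For $0\leq\nu\leq1$, let $\cP_n$ be the operator that advances by one unit of time the density, with respect to $\mu^{\otimes n}$, of the $n$-point motion
\[
 dX^k_t=v_t(X_t^k)\,dt+\nu\nabla W(X_t^k)\,dt+\sqrt{2\nu}\,dB_t^k\,,\qquad1\leq k\leq n\,.
\]
The Brownian motions are independent, and we average over $v$.

\begin{theorem}\label{t:npoint}
There is an absolute constant $C$ such that for all $n\geq1$ and $\nu\in[0,1]$, the norm of $\cP_n$ on the mean-zero functions in $L^2(\mu^{\otimes n})$ satisfies
\[
 M^{-C}\lambda\leq1-\|\cP_n\|\leq M^C\lambda\,.
\]
\end{theorem}

Up to polynomial factors, this is an analogue for flows of Aldous' spectral gap identity for the interchange process~\cite{CLR}.

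Deducing almost sure mixing from the two point motion goes back to~\cite{DKK}, which builds on~\cite{BS}. The method was developed for fluid models in~\cite{BBPS}, applied to Pierrehumbert's shears~\cite{Pie} in~\cite{BCZG}, and made uniform in the diffusivity in~\cite{BBPS2,CIS}. These proofs obtain a Lyapunov function from a positive Lyapunov exponent, and their constants are not explicit. Quantitative rates are known for Kraichnan type fields~\cite{CDG}, and for planar shears of large amplitude~\cite{Son,BC}. Smooth random mixers in every dimension are constructed in~\cite{Mel}. The estimates in these last four papers are for the Lebesgue measure. Other ways of using flows in sampling are studied in~\cite{FLLX,GHT}.

Our proof uses neither Lyapunov exponents nor Harris' theorem. A minorization in all $2d$ variables of the two point motion would lose a factor exponential in $d$, so we prove one in only four variables at a time. We then combine these by comparing Dirichlet forms, in the spirit of~\cite{DSC}. Near the diagonal, where the motion degenerates, a Hardy type inequality replaces the Lyapunov function.

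We have not tried to optimize the exponents, and several questions remain open.
\begin{enumerate}
\item The profile $\sin(2\pi s)$ is also considered in~\cite{CFIN}. Our proof covers it when $U$ is constant (Remark~\ref{r:sine}). This gives the rate $d^{-C}$ for the $d$-dimensional Pierrehumbert flow with random amplitudes. We do not treat the sine profile for general $U$.
\item Theorem~\ref{t:rate} does not exclude a larger $\gamma$ with an enormous prefactor $D$. At low temperature, $\gamma$ of order one would force $D$ to be doubly exponential with probability at least $1/2$.
\item We do not treat $\R^d$, time periodic drifts, or discretization.
\end{enumerate}

\subsection*{Plan of this paper}
Section~\ref{s:rate} states the comparison theorem (Theorem~\ref{t:comp}), and derives Theorems~\ref{t:rate} and~\ref{t:npoint} from it. Theorem~\ref{t:time} is proved in Section~\ref{s:time}. Section~\ref{s:comp} reduces the comparison theorem to a coupling lemma, which is proved in Section~\ref{s:couple}. Appendix~\ref{s:any} contains the proof of Proposition~\ref{p:any}.

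\section{Mixing rate bounds (Theorems~\ref{t:rate} and~\ref{t:npoint})}\label{s:rate}

\subsection{Notation}
We write $a\lesssim b$ if $a\leq M^Cb$. Since $M\geq2$, this absorbs absolute constants. Unmarked norms and inner products of functions are those of the real space $L^2(\mu)$ or $L^2(\mu\otimes\mu)$. For points and displacements, $|\cdot|$ is the maximum norm. We let $J$ be the projection onto mean-zero functions, and note that
\begin{equation}\label{e:basic}
 |W(x)-W(y)|\leq M^2|x-y|\,,\qquad\|v\|_{L^\infty}+\|\nabla v\|_{L^\infty}\lesssim1\,,\qquad e^{-M^2}\leq\lambda\lesssim1\,.
\end{equation}
The lower bound on $\lambda$ follows by comparison with the Lebesgue measure. For the upper bound, test with $\cos(2\pi x_1)$. Its variance is $\gtrsim1$, because the density of $x_1$ has an $M$-Lipschitz logarithm and so is at most $CM$.

For an integer $N\geq M^2$, let $\Pi_N$ be the conditional expectation under $\mu$ onto the grid of cubes of side $1/N$. On each cube $W$ varies by at most $1$, and each cube has mass at least $e^{-M^2}N^{-d}$. With the Poincar\'e inequality on a cube, this gives
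\begin{equation}\label{e:Pi}
 \|f-\Pi_Nf\|\leq\frac1N\|\nabla f\|\,,\qquad\|\Pi_Nf\|^2\leq e^{M^2}N^d\|f\|_{L^1(\mu)}^2\,.
\end{equation}
The first inequality also holds for $\Pi_N\otimes\Pi_N$ on $\T^d\times\T^d$.

Fix $\nu\in[0,1]$. Let $S_{s,t}$ be the solution operator of
\begin{equation}\label{e:PDE}
 \partial_t\theta+v\cdot\nabla\theta=\nu\Delta_\mu\theta\,,\qquad\Delta_\mu=\Delta+\nabla W\cdot\nabla\,,
\end{equation}
and let $S_t=S_{0,t}$. If $\nu=0$, then $S_tf=f\circ\Phi_t^{-1}$. If $\nu=\kappa/A$, then $\rho_{t/A}(x,\cdot)$ solves~\eqref{e:PDE}. The operators $S_{s,t}$ preserve means and constants, and contract every $L^q(\mu)$. Solutions satisfy $\partial_t\|\theta\|^2=-2\nu\|\nabla\theta\|^2$. The operators $S_{n,n+1}$ are i.i.d., and $\cP_n=\E S_1^{\otimes n}$.

\subsection{The two point motion}
Write $\cP=\cP_2$. For $G\in L^2(\mu\otimes\mu)$, define
\[
 \cE(G)=\|G\|^2-\|\cP G\|^2\,,\qquad\cK(G)=\inf_{G_1\in H^1}\bigl(\|\nabla G_1\|^2+\|G-G_1\|^2\bigr)\,.
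\]
Thus $\cK$ is the Dirichlet form of two independent Langevin particles, truncated at high frequencies. We define $\cK$ on $L^2(\mu)$ by the same formula. The main estimate of this paper says that the two forms are equivalent.

\begin{theorem}\label{t:comp}
For all $\nu\in[0,1]$ and $G\in L^2(\mu\otimes\mu)$, we have $\cK(G)\lesssim\cE(G)\lesssim\cK(G)$. The same holds when $\cP$ is replaced by $\cP^*$.
\end{theorem}

We defer the proof to Section~\ref{s:comp}, and record two consequences. The Poincar\'e constant of $\mu\otimes\mu$ is $\lambda$, so $\|G\|^2\leq(1+1/\lambda)\cK(G)$ for mean-zero $G$. Hence there is $\gamma_2\in(0,1]$, with $\gamma_2\gtrsim\lambda$, such that
\begin{equation}\label{e:gap}
 \|\cP G\|\leq e^{-\gamma_2}\|G\|\qquad\text{for all mean-zero }G\,.
\end{equation}
Next, \eqref{e:Pi} gives $\|G-(\Pi_N\otimes\Pi_N)G\|^2\leq2\cK(G)$. Hence there is $c\in(0,1]$, with $c\gtrsim1$, such that
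\begin{equation}\label{e:high}
 \|\cP G\|^2\leq(1-c)\|G\|^2+c\,\|(\Pi_N\otimes\Pi_N)G\|^2\qquad\text{for all }G\,.
\end{equation}
Both inequalities also hold for $\cP^*$.

We identify $G$ with the Hilbert--Schmidt operator on $L^2(\mu)$ whose kernel is $G$. Then $\|G\|$ is the Hilbert--Schmidt norm, and $\cP^nG=\E\,S_nGS_n^*$.

The lower bounds use the following lemma. In it, $\psi$ is a mean-zero eigenfunction of $\Delta_\mu$ with $\|\psi\|=1$ and $\|\nabla\psi\|^2=\lambda$.

\begin{lemma}\label{l:slow}
There is a deterministic time $t_*\gtrsim1/\lambda$ such that for every $\nu\in[0,1]$,
\[
 \Prob\bigl(\ip{S_{t_*}\psi,\psi}\geq\tfrac9{10}\bigr)\geq\tfrac12\,.
\]
\end{lemma}

We prove it at the end of this section.

\subsection{Proofs of Theorems~\ref{t:rate} and~\ref{t:npoint}}

\begin{proof}[Proof of Theorem~\ref{t:rate}]
Let $\nu=0$, and define
\[
 h(t)=\lambda\sup\bigl\{|\ip{S_tf,g}|:f,g\text{ have mean zero},\ \|\nabla f\|=\|\nabla g\|=1\bigr\}\leq1\,.
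\]
The projection $\Pi=\Pi_NJ$ has a mean-zero kernel and rank less than $N^d$. By~\eqref{e:Pi} and~\eqref{e:gap},
\[
 h(n)\leq\|\Pi S_n\Pi\|_{\HS}+\frac{2\sqrt\lambda}N\,,\qquad\E\|\Pi S_n\Pi\|_{\HS}^2=\ip{\cP^n\Pi,\Pi}\leq N^de^{-\gamma_2n}\,.
\]
Choose $N=\lceil M^2e^{\gamma_2n/(d+2)}\rceil$, and put $\gamma_3=2\gamma_2/(d+2)$. In one unit of time the flow increases gradients by a factor of at most $\exp\|\nabla v\|_{L^\infty}$. Therefore $h_n=\sup_{[n,n+1]}h$ satisfies
\[
 \E h_n^2\leq\exp(M^C-\gamma_3n)\,.
\]
For $q\geq2$, set $\gamma=\gamma_3/(2q)$ and $D=\lambda^{-1}\sup_te^{\gamma t}h(t)$. Since $h_n\leq1$,
\[
 \E(\lambda D)^q\leq\sum_{n\geq0}e^{\gamma_3(n+1)/2}\,\E h_n^2\leq\frac{Ce^{M^C}}{\gamma_3}\leq e^{M^{C'}}\,.
\]
The last step uses $\lambda\geq e^{-M^2}$, and $C'\geq1$ does not depend on $q$. Taking $q=M^{C'}$ gives $(\E(\lambda D)^q)^{1/q}\leq e$ and $\gamma\gtrsim\lambda$. This proves~(1).

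For~(2), use $f=g=\psi$ in~\eqref{e:mix}. At $t=0$ we obtain $\lambda D\geq1$. On the event in Lemma~\ref{l:slow} we obtain $\lambda De^{-\gamma t_*}\geq1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:npoint}]
The upper bound follows from $\|\cP_1\psi\|^2=1-\cE(\psi\otimes1)$, since $\cE(\psi\otimes1)\lesssim\lambda$.

For the lower bound, decompose the mean-zero functions into the orthogonal invariant subspaces $L^2(\mu)^{\otimes(k-1)}\otimes JL^2(\mu)\otimes1$, where $1\leq k\leq n$. On each of them $\cP_n$ acts as $\E[R\otimes S]$. Here $S$ is the restriction of $S_1$ to $JL^2(\mu)$, and $R$ is a random contraction. We use Haagerup's Cauchy--Schwarz inequality~\cite{Haa},
\[
 \|\E[R\otimes S]\|^2\leq\|\E[R\otimes R]\|\,\|\E[S\otimes S]\|\,.
\]
To see it, take Hilbert--Schmidt operators $X,Y$ of norm one. Factor them as $X=X_1X_2$ and $Y=Y_1Y_2$ by taking square roots of the singular values. Then
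\[
 |\operatorname{tr}(Y^*RXS^*)|\leq\|Y_1^*RX_1\|_{\HS}\,\|Y_2SX_2^*\|_{\HS}\,,
\]
and $\E\|Y_1^*RX_1\|_{\HS}^2=\ip{\E\,RX_1X_1^*R^*,Y_1Y_1^*}\leq\|\E[R\otimes R]\|$. The second factor is bounded in the same way. Now~\eqref{e:gap} gives $\|\cP_n\|\leq e^{-\gamma_2/2}$.
\end{proof}

\subsection{Persistence of the slowest mode (Lemma~\ref{l:slow})}
We first show that for every realization of $v$,
\begin{equation}\label{e:short}
 \sup_{t\leq1}\|S_tf-f\|^2+\nu\int_0^1\|\nabla S_tf\|^2\,dt\lesssim\cK(f)\,.
\end{equation}
The left side is at most $5\|f\|^2$. For $f\in H^1$ it is also $\lesssim\|\nabla f\|^2$, because testing~\eqref{e:PDE} with $S_tf-f$ gives
\[
 \partial_t\|S_tf-f\|^2+\nu\|\nabla S_tf\|^2\leq2\|v\|_{L^\infty}\|\nabla f\|\,\|S_tf-f\|+\nu\|\nabla f\|^2\,.
\]
Splitting $f$ as in the definition of $\cK$ proves~\eqref{e:short}. The same argument applies to $S_t\otimes S_t$.

\begin{proof}[Proof of Lemma~\ref{l:slow}]
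The average of $u^{ij}_{F_\alpha}$ over $\alpha$ is $\frac18(\partial_iWe_j-\partial_jWe_i)$. This is antisymmetric in $(i,j)$, so $\E v_0=0$. Hence for $t\leq1$,
\[
 \E\ip{S_tf-f,\psi}=\E\int_0^t\Bigl(\ip{S_sf-f,v_0\cdot\nabla\psi}-\nu\ip{\nabla S_sf,\nabla\psi}\Bigr)\,ds\,.
\]
By~\eqref{e:short}, the absolute value of this is $\lesssim(t\lambda\cK(f))^{1/2}$. Integrating out the second variable and using Theorem~\ref{t:comp},
\[
 \cK(f)\leq\cK(f\otimes1)\lesssim\|f\|^2-\|\cP_1f\|^2\,.
\]
Now let $t>0$ be arbitrary, and let $t_k$ be the length of $[0,t]\cap[k,k+1]$. Apply these bounds to $f=\cP_1^k\psi$, and sum. By the Cauchy--Schwarz inequality,
\[
 \E\bigl(1-\ip{S_t\psi,\psi}\bigr)\lesssim\sum_{k\geq0}\Bigl(t_k\lambda\bigl(\|\cP_1^k\psi\|^2-\|\cP_1^{k+1}\psi\|^2\bigr)\Bigr)^{1/2}\leq\sqrt{t\lambda}\,.
\]
Since $1-\ip{S_t\psi,\psi}\geq0$, Markov's inequality finishes the proof.
\end{proof}

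\section{Mixing time bounds (Theorem~\ref{t:time})}\label{s:time}

In this section $\nu=\kappa/A\in(0,1]$, and $\theta_t^x=\rho_{t/A}(x,\cdot)$.

\subsection{The lower bound}
We claim that
\begin{equation}\label{e:L2}
 \|S_tJ\|_{L^2\to L^2}^2\leq\tfrac12\qquad\text{for all }t>A\tmix\,.
\end{equation}
For such $t$ and mean-zero $f$, we have $S_tf=\int(\theta_t^x-1)f(x)\,\mu(dx)$. Consequently $\|S_t^*S_tf\|_{L^1}\leq\|S_tf\|_{L^1}\leq\frac12\|f\|_{L^1}$. Applying this to a top mean-zero eigenfunction of the compact operator $S_t^*S_t$ proves~\eqref{e:L2}.

By Lemma~\ref{l:slow} and~\eqref{e:L2}, we have $A\tmix\geq t_*\gtrsim1/\lambda$ with probability at least $1/2$. Next, testing~\eqref{e:PDE} with $-\Delta_\mu\theta$ gives $\|\nabla S_t\psi\|\leq e^{Lt}\sqrt\lambda$, where $L\lesssim1$ bounds $\|\nabla v\|_{L^\infty}$. Therefore
\[
 \|S_t\psi\|^2\geq1-2\nu\lambda te^{2Lt}\geq1-\nu e^{2(L+\lambda)t}\,.
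\]
By~\eqref{e:L2}, $2(L+\lambda)A\tmix\geq\ln(1/(2\nu))$ for every realization. Since $\lambda\lesssim1$, these two estimates give the lower bound in Theorem~\ref{t:time}.

\subsection{The upper bound}
We need a smoothing estimate that does not depend on the drift. It follows from Nash's argument, as in~\cite{CKRZ,CFIN}.

\begin{lemma}\label{l:nash}
There is a deterministic $\Lambda\geq e$, with $\ln\Lambda\lesssim1+\ln(1/\nu)$, such that $\|\theta_1^x\|^2\leq\Lambda$ for all $x$. In particular $\|S_1\|_{\HS}^2\leq\Lambda$.
\end{lemma}

\begin{proof}
Let $y=\|\theta_t^x\|^2$. By~\eqref{e:Pi}, $y'\leq-2\nu N^2(y-e^{M^2}N^d)$ for all integers $N\geq M^2$. So $y$ spends time at most $d\ln2/(\nu N^2)$ between $2e^{M^2}N^d$ and $2e^{M^2}(2N)^d$. Take $N=2^kN_0$, where $N_0=\lceil M^2/\sqrt\nu\rceil$ and $k\geq0$. The sum of these times is less than $1$, so we may choose $\Lambda=2e^{M^2}N_0^d$.
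\end{proof}

Combining this with~\eqref{e:gap} alone would give the time $\lambda^{-1}\ln\Lambda$. To obtain a sum instead of a product, we remove the factors of $\Lambda$ using the faster decay~\eqref{e:high}.

\begin{proof}[Proof of the upper bound in Theorem~\ref{t:time}]
Let $N=\lceil M^2\rceil$, $\Pi=\Pi_N$ and $Q=I-\Pi$. Fix $n=2+\lceil4c^{-1}\ln\Lambda\rceil$, with $c$ as in~\eqref{e:high}.

First consider $G_k=\E\,S_k^*JS_k$, for $k\geq1$. Its kernel has mean zero, $G_{k+1}=\cP^*G_k$, and $\|G_1\|^2\leq\Lambda$. Since $G_k$ has operator norm at most $1$, we also have $\|\Pi G_k\Pi\|_{\HS}^2\leq N^d$. Thus~\eqref{e:high} gives $\|G_n\|^2\leq N^d+1$, and~\eqref{e:gap} then gives
\begin{equation}\label{e:Gk}
 \|G_k\|\leq e^{M^C-\gamma_2(k-n)}\qquad\text{for }k\geq n\,.
\end{equation}

Next let $V_m=(QS_{n-1,n})\cdots(QS_{m,m+1})$, with $V_n=I$. Iterating the identity $\theta_m^x=QS_{m-1,m}\theta_{m-1}^x+\Pi\theta_m^x$ yields
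\begin{equation}\label{e:duh}
 \theta_n^x=V_2\,QS_{1,2}\,\theta_1^x+\sum_{m=2}^nV_m\Pi\,\theta_m^x\,.
\end{equation}
Let $R$ be a Hilbert--Schmidt contraction that depends only on the drift before time $m$. By~\eqref{e:high}, $\cP$ has norm at most $e^{-c/2}$ on the range of $Q\otimes Q$. Independence therefore gives
\begin{align*}
 \E\|JS_{n,n+k}V_mR\|_{\HS}^2&=\bigl\langle((Q\otimes Q)\cP)^{n-m}\,\E RR^*,\,G_k\bigr\rangle\\
 &\leq2e^{-c(n-m)/2}\,\|G_k\|\,\E\|R\|_{\HS}\,.
\end{align*}

Apply $JS_{n,n+k}$ to~\eqref{e:duh}, and use this estimate with $R=QS_{1,2}$ and with $R=\Pi$. The bounds $\|\theta_1^x\|^2\leq\Lambda$ and $\|\Pi\theta_m^x\|^2\leq e^{M^2}N^d$ hold for all $x$ and all realizations. Hence
\[
 \E\sup_x\|\theta_{n+k}^x-1\|\leq2\|G_k\|^{1/2}\Bigl(\Lambda e^{-c(n-2)/4}+e^{M^2}N^d\sum_{a\geq0}e^{-ca/4}\Bigr)\leq e^{M^C}\|G_k\|^{1/2}\,.
\]
By~\eqref{e:Gk} and Markov's inequality,
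\[
 \Prob(A\tmix>2n+l)\leq e^{M^C-\gamma_2l/2}\qquad\text{for all integers }l\geq0\,.
\]
Thus $A\,\E\,\tmix\lesssim n+1/\gamma_2\lesssim\ln(1/\nu)+1/\lambda$.
\end{proof}

\section{Comparison with independent particles (Theorem~\ref{t:comp})}\label{s:comp}

Let $\phi^t_{ij\alpha}$ be the flow of $u^{ij}_{F_\alpha}$, acting on both points of a pair $w=(x,y)$. It preserves $\mu\otimes\mu$. The \emph{auxiliary chain} $(w_m)$ applies at each step an independent copy of $\phi^t_{ij\alpha}$, with $i\neq j$, $\alpha\in[0,1]$ and $t\in[-1,1]$ chosen uniformly. This chain has no diffusion and allows negative times. The first lemma controls its Dirichlet form.

\begin{lemma}\label{l:aux}
For all $\nu\in[0,1]$ and all $G$, we have $\E\|G\circ\phi^t_{ij\alpha}-G\|^2\lesssim\cE(G)$.
\end{lemma}

From now on we use the coordinates $w=(x,z)$, where $z=y-x$ is represented in $[-\frac12,\frac12]^d$. The second lemma couples two pairs that differ in a single coordinate.

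\begin{lemma}\label{l:couple}
There is $\epsilon\in(0,1)$, with $\epsilon\gtrsim1$, for which the following holds. Suppose that $z\neq0$, $1\leq k\leq d$, and
\[
 w=(x,z)\,,\qquad w'=(x+ae_k,z+be_k)\,,\qquad|a|\leq\epsilon\,,\quad|b|\leq\epsilon|z|\,.
\]
Then there is a probability measure $\pi$ such that the laws of $w_6$ started from $w$ and from $w'$ both dominate $M^{-C}\pi$.
\end{lemma}

We call $w\to w'$ a \emph{move}. We first derive the theorem from the two lemmas.

\begin{proof}[Proof of Theorem~\ref{t:comp}]
With $T=S_1\otimes S_1$, we have
\begin{equation}\label{e:split}
 \cE(G)=\E\bigl(\|G\|^2-\|TG\|^2\bigr)+\E\|TG-\cP G\|^2\,.
\end{equation}
The last term is at most $\E\|TG-G\|^2$, so~\eqref{e:short} gives $\cE\lesssim\cK$. Passing to $\cP^*$ only changes the sign of $v$, which plays no role in this section.

It remains to prove $\cK\lesssim\cE$. Both forms are continuous on $L^2$, so we may assume that $G$ is continuous. Put $q(w)=\E^w|G(w_6)-G(w)|^2$. Lemma~\ref{l:aux} and the invariance of $\mu\otimes\mu$ give
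\begin{equation}\label{e:q}
 \int q\,d(\mu\otimes\mu)\lesssim\cE(G)\,.
\end{equation}
For every move $w\to w'$, Lemma~\ref{l:couple} gives
\begin{equation}\label{e:move}
 |G(w)-G(w')|^2\leq2\int\bigl(|G-G(w)|^2+|G-G(w')|^2\bigr)\,d\pi\lesssim q(w)+q(w')\,.
\end{equation}
Let $r_1=1/(3M^2)$. On $\{|z|\leq3r_1\}$ the measure $\mu\otimes\mu$ is within a factor $e$ of $Z^{-2}p(x)^2\,dx\,dz$. We write $\|\cdot\|_\Omega$ for the $L^2$ norm on a set $\Omega$ with respect to the latter measure. Let $\bar G(x)$ be the average of $G(x,\cdot)$ over the cube $[r_1,3r_1]^d$, and put $\tilde G=G-\bar G$.

\smallskip
\emph{Step 1: A shell around the diagonal.}
Suppose $r_1/2\leq|z|\leq r_1$ and $z'\in[r_1,3r_1]^d$. Change $z$ into $z'$ one coordinate at a time, using $\lceil8/\epsilon\rceil$ equal steps for each coordinate. Consider the two orders $1,\dots,d$ and $d,\dots,1$. For at least one of them, every point on the path has norm at least $r_1/2$. Every step of that path is then a move. By~\eqref{e:move},
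\[
 |G(x,z)-G(x,z')|^2\lesssim\sum_{z''}q(x,z'')\,,
\]
where the sum is over the $\lesssim1$ points of the two paths. If $z$ and $z'$ are independent and uniform on $[-r_1,r_1]^d$ and $[r_1,3r_1]^d$, then each $z''$ has density at most $2(2r_1)^{-d}$. Integrating, and using Jensen's inequality and~\eqref{e:q}, we obtain
\begin{equation}\label{e:shell}
 \|\tilde G\|_{\{r_1/2\leq|z|\leq r_1\}}^2\lesssim\cE(G)\,.
\end{equation}

\emph{Step 2: A Hardy inequality.}
Let $\sigma=1+\epsilon$, $\Omega=\{|z|\leq r_1\}$ and $\Omega'=\{|z|\leq r_1/\sigma\}$. Multiplying the coordinates of $z$ by $\sigma$ one at a time takes $d$ moves. Each partial dilation has Jacobian at least $1$. So~\eqref{e:q} and~\eqref{e:move} give
\begin{equation}\label{e:dil}
 \|G(x,\sigma z)-G(x,z)\|_{\Omega'}^2\lesssim\cE(G)\,.
\end{equation}
On the other hand, $\|\tilde G(x,\sigma z)\|_{\Omega'}=\sigma^{-d/2}\|\tilde G\|_\Omega$. Therefore
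\[
 \|\tilde G\|_\Omega\leq\|\tilde G\|_{\Omega\setminus\Omega'}+\|G(x,\sigma z)-G(x,z)\|_{\Omega'}+\sigma^{-d/2}\|\tilde G\|_\Omega\,.
\]
Since $1-\sigma^{-d/2}\gtrsim1$, the bounds~\eqref{e:shell} and~\eqref{e:dil} imply
\begin{equation}\label{e:hardy}
 \|\tilde G\|_\Omega^2\lesssim\cE(G)\,.
\end{equation}

\emph{Step 3: Translations.}
We claim that for all $a,b\in\R^d$ with $|a|,|b|\leq\epsilon r_1/4$,
\begin{equation}\label{e:trans}
 \|G(x+a,z+b)-G(x,z)\|^2\lesssim\cE(G)\,.
\end{equation}
Translations of this size change the density of $\mu\otimes\mu$ by a factor of at most $e$. On $\{|z|\geq r_1/2\}$ the translation takes $d$ moves, and we use~\eqref{e:q} and~\eqref{e:move}. On $\{|z|<r_1/2\}$, write the difference as
\[
 \tilde G(x+a,z+b)-\tilde G(x+a,z)+\bigl(G(x+a,z)-G(x,z)\bigr)\,.
\]
The first two terms are controlled by~\eqref{e:hardy}, and the last one again takes $d$ moves. This proves~\eqref{e:trans}.

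Finally, return to the coordinates $(x,y)$. Let $G_1$ be the average of the translates of $G$ by vectors in $[-\eta,\eta]^{2d}$, where $\eta=\epsilon r_1/8$. Each partial derivative of $G_1$ is $1/(2\eta)$ times an average of differences of two such translates. Hence~\eqref{e:trans} gives $\|\nabla G_1\|^2+\|G-G_1\|^2\lesssim\cE(G)$.
\end{proof}

\subsection{Removing the diffusion (Lemma~\ref{l:aux})}

\begin{proof}[Proof of Lemma~\ref{l:aux}]
Choose $\tau\in(0,\frac12]$, with $\tau\gtrsim1$, so that $2\tau\|\nabla u^{ij}_{F_\alpha}\|_{L^\infty}\leq1$ for all $i,j,\alpha$. Write $\phi^t=\phi^t_{ij\alpha}$, where $i,j,\alpha,\beta$ are the parameters of $v_0$. We claim that
\begin{equation}\label{e:inv}
 \|TG-G\circ\phi^{-\beta}\|^2\leq C\bigl(\|G\|^2-\|TG\|^2\bigr)\qquad\text{if }\beta\leq2\tau\,.
\end{equation}
This is trivial for $\nu=0$. For $\nu>0$, put $g_t=((S_t\otimes S_t)G)\circ\phi^{\beta t}$. For every $f\in H^1$ we have $\partial_t\ip{g_t,f}=-a_t(g_t,f)$, where
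\[
 a_t(g,f)=\nu\ip{\nabla(g\circ\phi^{-\beta t}),\nabla(f\circ\phi^{-\beta t})}\,.
\]
These forms are symmetric, and $e^{-2}a_0\leq a_t\leq e^2a_0$ for $t\leq1$. Set
\[
 \delta=\|G\|^2-\|TG\|^2=2\int_0^1a_t(g_t,g_t)\,dt\,.
\]
Let $\Pi$ be the spectral projection onto $[0,1]$ of the operator whose form is $a_0$. Since $a_0(\Pi f,\Pi f)\leq\|f\|^2$, we have $\|\Pi(g_1-g_0)\|^2\leq C\delta$. The function $y(t)=\|(I-\Pi)g_t\|^2$ satisfies
\[
 y\leq a_0(g_t,g_t)\qquad\text{and}\qquad|y'|=2\,|a_t(g_t,(I-\Pi)g_t)|\leq Ca_t(g_t,g_t)\,.
\]
Hence $\sup y\leq\int_0^1(y+|y'|)\,dt\leq C\delta$. It follows that $\|g_1-g_0\|^2\leq C\delta$, which is~\eqref{e:inv}.

Combining~\eqref{e:split} and~\eqref{e:inv} gives
\[
 \E_{i,j,\alpha}\int_0^{2\tau}\|G\circ\phi^{-\beta}-\cP G\|^2\,d\beta\leq C\cE(G)\,.
\]
For $0\leq t\leq\tau$ we have $\|G\circ\phi^{\pm t}-G\|=\|G\circ\phi^{-\beta-t}-G\circ\phi^{-\beta}\|$. Averaging over $\beta\in[0,\tau]$ yields $\E_{i,j,\alpha}\|G\circ\phi^{\pm t}-G\|^2\lesssim\cE(G)$. Cutting a time $|t|\leq1$ into $\lceil1/\tau\rceil$ equal pieces completes the proof.
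\end{proof}

\section{Coupling in a coordinate plane (Lemma~\ref{l:couple})}\label{s:couple}

The plan is to use two steps to bring the pair into general position, and four more to spread its law over a four dimensional ball. We use repeatedly that $u^{ij}_\varphi$ is linear in $\varphi$, and that it equals $\varphi'(x_i)e_j$ wherever $\varphi(x_i)=0$. At such points the potential drops out.

\begin{proof}[Proof of Lemma~\ref{l:couple}]
Let $r=|z|$. Choose $i$ with $|z_i|=r$, and $j\neq i$ with $k\in\{i,j\}$. We only use the shears with indices $(i,j)$ and $(j,i)$, which fix all other coordinates. Thus $w$ and $w'$ stay in a common four dimensional fiber. On it we use the local coordinates
\[
 \zeta=(x_i,\,x_j,\,z_i/r,\,z_j/r)\,,
\]
with $r$ frozen at its initial value. The points $w$ and $w'$ are within $\epsilon$ in these coordinates. Everything below takes place within distance $1/100$ of $w$, where $|z|\leq2r$.

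Let $r_0=1/(100M)$. If $r\geq r_0$, we call every shift $\alpha$ \emph{admissible}. If $r<r_0$, a shift is admissible for $(i,j)$ when it is within $1/8$ of $x_i+\frac12\Z$, where $x_i$ is the initial value. The definition for $(j,i)$ is symmetric.

There is a constant $K$, with $100\leq K\lesssim1$, such that the admissible fields, written in the coordinates $\zeta$, are bounded by $K$ and are $K$-Lipschitz in $(\zeta,\alpha)$. For $r\geq r_0$ this holds because $F'$ is Lipschitz. For $r<r_0$, the profile $F_\alpha$ is a single quadratic near both points. The field $u$ then has second derivatives in $(x,\alpha)$ of size $\lesssim1$, and we use
\[
 \frac{u(x+z)-u(x)}r=\int_0^1\frac zr\cdot\nabla u(x+sz)\,ds\,.
\]
In the steps below, $x$, $z$ and $y=x+z$ refer to the current position of the pair, and $m=x_i+z_i/2$.

\smallskip
\emph{Step 1: Reaching general position.}
Let $\omega=4F(z_i/2)\in[0,\frac12]$. By~\eqref{e:F}, the function
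\[
 \varphi=F_m-F(z_i/2)=(1-\omega)F_m-\omega F_{m+1/2}
\]
vanishes at $x_i$ and $y_i$, and $\varphi'(y_i)-\varphi'(x_i)=4z_i$. So one of the two admissible shifts $m$, $m+\frac12$ moves $z_j$ with speed at least $4|z_i|$.

Suppose that $|z_i|\geq sr$, where $s\leq1$, and that $\tau\leq s/K^2$. In time $\tau$ the velocity of $\zeta$ along this field changes by at most $s$. Thus $z_j$ sweeps out an interval of length at least $2s\tau r$. At some time in $[0,\tau]$ we therefore have $\dist(z_j,\frac12\Z)\geq s\tau r$.

Apply this first with $s=1$ and $\tau=K^{-3}$. Then exchange $i$ and $j$, and apply it with $s=K^{-3}$ and $\tau=K^{-5}$. The second flow changes $z_j/r$ by at most $K^{-4}$. We arrive at a point $\zeta_*$, within $2K^{-2}$ of $w$, at which
\begin{equation}\label{e:general}
 \dist(z_i,\tfrac12\Z)\geq K^{-8}r\qquad\text{and}\qquad\dist(z_j,\tfrac12\Z)\geq K^{-8}r\,.
\end{equation}

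\emph{Step 2: Four independent fields at $\zeta_*$.}
Suppose first that $r\geq r_0$. Let $h=K^{-8}r_0/3$, and consider the fourth difference
\[
 \varphi=\frac1{16h}\sum_{l=-2}^2(-1)^l\binom4{l+2}F_{x_i-1/4+lh}\,.
\]
Fourth differences annihilate quadratics, so $\varphi$ is supported within $2h$ of $x_i+\frac12\Z$. By~\eqref{e:general} it vanishes near $y_i$. For $|s|\leq1/2$ the function $F(\frac14+s)+2s|s|$ is affine, which gives $\varphi(x_i)=0$ and $\varphi'(x_i)=1$. Hence $u^{ij}_\varphi(x)=e_j$ and $u^{ij}_\varphi(y)=0$. Exchanging $x$ with $y$, and $i$ with $j$, we obtain four vectors whose determinant in the coordinates $\zeta$ has absolute value $r^{-2}\geq1$.

Suppose now that $r<r_0$. Near $x_i$ and $y_i$, the profiles with the admissible shifts $m$ and $m\pm\frac1{16}$ span all quadratic polynomials. The choices $\varphi(s)=s-x_i$ and $\varphi(s)=(s-x_i)(s-y_i)$ give $(x,z/r)$ the velocities
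\[
 (e_j,\,b_j)\qquad\text{and}\qquad\frac{z_i}r\,(-re_j,\,2e_j)\,,
\]
where $|b_j|\leq2M$. Exchanging $i$ and $j$ gives two more vectors. Let $B$ be the $2\times2$ matrix with columns $b_i,b_j$. The determinant of the four vectors has absolute value
\[
 \frac{|z_iz_j|}{r^2}\,|\det(2I+rB)|\geq K^{-16}\,.
\]

In both cases the four vectors are combinations of at most twenty admissible fields, with coefficients of size $\lesssim1$. By multilinearity, four of these fields have a determinant of size $\gtrsim1$ at $\zeta_*$. Let $Y$ be the matrix of their values there. Then $\|Y^{-1}\|\leq K'$ for some $K'$ with $1\leq K'\lesssim1$.

\smallskip
\emph{Step 3: Minorization.}
Let $\tau$ be small. Perturb the four shifts by at most $\tau$, and let $|\zeta-\zeta_*|\leq\tau/(4K')$. For $t\in[-\tau,\tau]^4$, let $\Psi(t)$ be the point reached from $\zeta$ by following the four fields in turn, for the times $t_1,\dots,t_4$.

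These trajectories stay within $CK\tau$ of $\zeta_*$. Each flow map differs from the identity by a $CK\tau$-Lipschitz map. Hence $\Psi(t)-\zeta-Yt$ vanishes at $0$ and is $CK^2\tau$-Lipschitz. Choose $\tau\gtrsim1$ so that this constant is at most $1/(2K')$. By the contraction principle, the image of $\Psi$ contains the ball of radius $\tau/(2K')$ about $\zeta$. In particular it contains the ball $\mathcal B$ of radius $\tau/(4K')$ about $\zeta_*$.

Since $\Psi$ is $CK$-Lipschitz, $\operatorname{Leb}(\Psi^{-1}E)\geq(CK)^{-4}\operatorname{Leb}(E)$ for all Borel sets $E\subseteq\mathcal B$. The auxiliary chain picks the required indices and shifts with probability $\gtrsim1$. So its law after four steps from $\zeta$ dominates $M^{-C}\pi$, where $\pi$ is the uniform measure on $\mathcal B$.

Finally, start the chain from $w$ or from $w'$. Suppose that its first two steps use the indices from Step~1, with shifts and times within $\epsilon$ of those chosen there. It then arrives within $CK\epsilon$ of $\zeta_*$. Choose $\epsilon\gtrsim1$ so that $CK\epsilon\leq\tau/(4K')$. This event has probability $\gtrsim1$, and the lemma follows.
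\end{proof}

\begin{remark}\label{r:sine}
Outside this section we used only that $F'$ is Lipschitz. If $U$ is constant and $F(s)=\sin(2\pi s)$, the proof above works with every shift admissible. The shift with $\varphi'(s)=2\pi\sin(2\pi(s-m))$ moves $z_j$ with velocity $4\pi\sin(\pi z_i)$, which gives Step~1. The shift with $\varphi'(s)=2\pi\cos(2\pi(s-m))$ fixes $z$ and moves $x_j$ with velocity $2\pi\cos(\pi z_i)$. By~\eqref{e:general}, these two fields and their counterparts for $(j,i)$ give Step~2. All our theorems therefore hold in this case, with $M=d$ and $\lambda=4\pi^2$.
\end{remark}

\appendix
\section{A lower bound for arbitrary drifts (Proposition~\ref{p:any})}\label{s:any}

In this appendix, constants may depend on $U$ and $d$. Choose $x,y$ that attain the maximum in the definition of $H$, and put $\ell=\ell(x,y)$. Then $U(x),U(y)\leq\ell-H$, and the two points lie in different components of $\{U<\ell\}$. Let $\Omega$ be the component that contains $x$, and define
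\[
 \chi=\mathbf 1_\Omega\min\{1,(\ell-U)/\kappa\}\,.
\]
This function is Lipschitz. For small $\kappa$ it equals $1$ on the ball of radius $\kappa$ about $x$, and $0$ on the ball of radius $\kappa$ about $y$. Hence
\[
 \Var_\mu(\chi)\geq\frac{c\kappa^{2d}}{Z^2}e^{-(U(x)+U(y))/\kappa}\,,\qquad\int\bigl(|\nabla\chi|+\kappa|\nabla\chi|^2\bigr)\,d\mu\leq\frac{Ce^{-\ell/\kappa}}{\kappa Z}\,.
\]
Since $Z\leq e^{-\min U/\kappa}$, the last integral is at most $\delta\Var_\mu(\chi)$, where $\delta=C\kappa^{-2d-1}e^{-H/\kappa}$.

Let $b$ be the drift, and solve $\partial_t\theta+b\cdot\nabla\theta=\kappa\Delta_\mu\theta$ with $\theta_0=\chi$. Then $0\leq\theta\leq1$ and $\kappa\int_0^\infty\|\nabla\theta\|^2\,dt\leq\Var_\mu(\chi)$. Testing the equation with $\chi$ gives
\[
 \Var_\mu(\chi)-\ip{J\theta_t,J\chi}\leq\bigl(Vt\delta+\sqrt{t\delta}\bigr)\Var_\mu(\chi)\,.
\]
The proof of~\eqref{e:L2} applies to any drift. So for $t>\tmix$ the left side is at least $(1-2^{-1/2})\Var_\mu(\chi)$. Therefore $\tmix\geq c/((1+V)\delta)$, as claimed.\qed

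\end{document}
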